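\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Result}{Main Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\title{Generic convergence for contact Hamilton--Jacobi equations holds exactly in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large time behavior of typical solutions of $w_t+H(x,w,Dw)=0$ on a closed manifold, where $H$ is Tonelli in $p$ and Lipschitz, but not monotone, in $u$. First, we prove that on the circle, for every such $H$, the solution with generic initial datum converges to a steady state or to $\pm\infty$. The same is true in any dimension if $\partial H/\partial u$ has one sign. Next, we give an explicit real analytic equation on $\T^3$ for which an open set of initial data is attracted by non-stationary time-periodic solutions. Finally, on every closed manifold of dimension at least two we construct a mechanical contact Hamiltonian and an open set of initial data whose solutions are bounded, Lyapunov stable, and have $\omega$-limit sets of infinite topological entropy.
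\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and background}
Let $M$ be a closed connected manifold and $H(x,u,p)$ a $C^3$ function on $T^*M\times\R$. Consider the Cauchy problem
\begin{equation}\label{E}\tag{E}
w_t+H(x,w,Dw)=0,\qquad w(\cdot,0)=\vp\in C(M).
\end{equation}
Its steady states solve
\begin{equation}\label{HJ}\tag{HJ}
H(x,u,Du)=0,
\end{equation}
and its characteristics are the orbits of the contact system
\begin{equation}\label{CH}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H.
\end{equation}
Our standing hypotheses are:
\begin{itemize}
\item[\textbf{(H1)}] \emph{Strict convexity}: $H_{pp}$ is everywhere positive definite;
\item[\textbf{(H2)}] \emph{Superlinearity}: $H(x,u,\cdot)$ is superlinear for all $(x,u)$;
\item[\textbf{(H3)}] \emph{Lipschitz dependence}: $|H_u|\le A$ for some constant $A$.
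\end{itemize}
We write $T_t\vp=w(\cdot,t)$ for the viscosity solution of \eqref{E}.

When $H$ does not depend on $u$, Fathi \cite{Fat} proved that every bounded solution converges. Su, Wang and Yan \cite{SWY} extended this to $H_u\ge0$. For $H_u>0$ the limit is unique, and Wang, Wang and Yan \cite{WWY3} built on it an Aubry--Mather and weak KAM theory for \eqref{CH}.

Without this monotonicity, bounded solutions may oscillate. For $H_u\le-\delta<0$, Wang, Yan and Zhao found time-periodic, almost periodic and chaotic solutions \cite{WYZ1,WYZ2,WYZ3}. In that case, however, only a nowhere dense set of initial data gives bounded solutions \cite{WWY4}, so the oscillation does not survive a perturbation of $\vp$. When $H_u$ changes sign, there are stability criteria for steady states \cite{XYZ,RWY,NY}. There is also a detailed theory of the Hamiltonians $\lambda(x)u+h(x,p)-c$ \cite{JYZ,NW,JYZ2}: unless $c$ equals a critical value $c_0$, generic solutions converge or diverge.

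These results agree with the theory of monotone dynamical systems. For strongly monotone semiflows, such as those of scalar parabolic equations, Hirsch \cite{Hir} proved a limit set dichotomy and deduced that generic precompact orbits approach the set of equilibria; see also \cite{Pol}. The semigroup $T_t$ preserves order, but is not strongly monotone. It is therefore natural to ask what remains of Fathi's theorem for a general contact Hamiltonian: \emph{does the generic solution converge or diverge, or can oscillation persist on an open set of initial data?} We answer this question on every closed manifold.

\subsection{Statement of main results}
Let $\mathcal N\subset C(M)$ be the set of initial data whose orbit is bounded and does not converge. By Lemma \ref{tri} below, if $\vp\notin\mathcal N$ then $T_t\vp$ tends uniformly to a solution of \eqref{HJ}, to $+\infty$, or to $-\infty$.

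\begin{Result}\label{one}
Assume (H1)--(H3), and suppose that either
\begin{itemize}
\item[(a)] $\dim M=1$, or
\item[(b)] $H_u$ does not change sign.
\end{itemize}
Then, whenever $\vp<\psi$,
\begin{equation}\label{dich}
\limsup_{t\to+\infty}T_t\vp(x)\le\liminf_{t\to+\infty}T_t\psi(x),\qquad\forall x\in M.
\end{equation}
Consequently $\mathcal N$ is meagre, and for each $\vp$ there are at most countably many constants $c$ with $\vp+c\in\mathcal N$.
\end{Result}

If $H$ is independent of $u$, then \eqref{dich} with $\psi=\vp+\ep$ is Fathi's theorem. The case $H_u\ge0$ is known \cite{SWY}; we include it because it needs no separate argument. In case (a) there is no nondegeneracy assumption on $H$.

In higher dimensions the conclusion fails. Call $\vp$ \emph{Lipschitz stable} if there is $C$ such that
\[
\sup_{t\ge0}\|T_t\vp_1-T_t\vp_2\|_\infty\le C\|\vp_1-\vp_2\|_\infty\quad\text{for all }\vp_1,\vp_2\text{ near }\vp .
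\]
This implies that the orbit of $\vp$ is Lyapunov stable.

\begin{Result}\label{two}
Let $d\ge1$ and $\Omega\in\R^d$. On $\T^{2+d}$, with coordinates $(x,y,\theta)$, let
\[
H=\tfrac12|p|^2+p_x\sin x-p_y\cos x\sin y+\Omega\cdot p_\theta+\big(2(1+\cos y)\cos x+1-\cos y\big)u .
\]
There is a non-empty open set $\mathcal U\subset C(\T^{2+d})$ such that every $\vp\in\mathcal U$ is Lipschitz stable and
\[
T_t\vp(x,y,\theta)-v_\vp(x,y,\theta-\Omega t)\longrightarrow0\quad\text{uniformly as }t\to+\infty .
\]
Here $v_\vp(x,y,\theta-\Omega t)$ is a solution, and no nontrivial translation in $\theta$ leaves $v_\vp$ invariant.
\end{Result}

Thus for $d=1$ and $\Omega=1$, an open set of solutions converges to periodic solutions of minimal period $2\pi$. For rationally independent $\Omega$ the limits are quasi-periodic with $d$ frequencies.

\begin{Result}\label{three}
Every closed connected manifold $M$ with $\dim M\ge2$ carries a Riemannian metric and smooth functions $\lambda,V$ with the following property. For
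\[
H=\tfrac12|p|_x^2+\lambda(x)u-V(x)
\]
there is a non-empty open set $\mathcal U\subset C(M)$ such that every $\vp\in\mathcal U$ is Lipschitz stable, has a bounded orbit, and satisfies
\[
h_{\rm top}\big(T_1|_{\omega(\vp)}\big)=+\infty .
\]
Moreover, $\lambda$ and $V$ can be taken arbitrarily small in the $C^\infty$ topology.
\end{Result}

\begin{corollary}
The set $\mathcal N$ is meagre for every $H$ satisfying (H1)--(H3) if and only if $\dim M=1$.
\end{corollary}

Both counterexamples use one mechanism. A negative part of the initial datum is carried past a rest point where $H_u>0$, and is damped there. It then passes a rest point where $H_u<0$, and is amplified by a comparable factor. Orbits close to the connection between the two points take arbitrarily long to make this journey. On the way the signal is so small that any deviation from the orbit would erase it. Hence the initial datum keeps reappearing at arbitrarily late times.

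\begin{remark}
By \cite{JYZ2}, both examples lie at the critical value $c_0$. We do not claim that they persist under perturbations of $H$, and we do not know whether a real analytic example exists on a surface. A stable and an unstable rest point joined at the critical value already appear in the example $\frac12p^2+p\sin x+u\cos x$ of \cite{JYZ2}. By Main Result \ref{one}, such a connection cannot produce an open set of oscillating solutions without a transverse direction.
\end{remark}

\subsection{Notation and terminology}
We write $\T=\R/2\pi\mathbb Z$. The inequality $\vp<\psi$ is strict at every point, and $\omega(\vp)$ is the $\omega$-limit set in $C(M)$. Curves are Lipschitz. The letter $C$ denotes positive constants that may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\medskip
\noindent\emph{Outline of the paper.} Section 2 collects preliminaries. Section 3 studies minimizers of zero energy and proves \eqref{dich} for action functions. Section 4 contains the proofs of Main Results 1--3.

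\section{Preliminaries}

\subsection{Implicit action functions}
Let $L(x,u,\dot x)$ be the Legendre transform of $H$ in $p$. We say that a curve $\gm:[0,\tau]\to M$ \emph{carries} $u_0$ to $u(\tau)$, where
\[
\dot u=L(\gm,u,\dot\gm),\qquad u(0)=u_0 .
\]
The value $u(\tau)$ increases with $u_0$, with slope between $e^{-A\tau}$ and $e^{A\tau}$. Let $h_{x_0,u_0}(x,\tau)$ be the infimum of the values to which curves of duration $\tau$ from $x_0$ to $x$ carry $u_0$. This is the implicit action function of \cite{WWY1}, in the Herglotz form of \cite{CCJWY}.

\begin{theorem}[\cite{WWY1,WWY2,CCJWY}]\label{known}
The infimum is attained. If $\gm$ is a minimizer, then $u(s)=h_{x_0,u_0}(\gm(s),s)$, and $(\gm,u,p)$ solves \eqref{CH} with $p=L_{\dot x}(\gm,u,\dot\gm)$. The function $h$ is locally Lipschitz in $(x_0,u_0,x,t)$ for $t>0$. The operators $T_t$ form a continuous semigroup on $C(M)$ whose fixed points are the viscosity solutions of \eqref{HJ}, and
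\[
T_t\vp(x)=\min_{y\in M}h_{y,\vp(y)}(x,t),\qquad T_s\big(h_{x_0,u_0}(\cdot,t)\big)=h_{x_0,u_0}(\cdot,t+s).
\]
\end{theorem}

We will use the following consequence repeatedly. Let $w$ be a solution $T_t\vp$ or an action function. If $w(\gm(0),s)\le r$ and $\gm:[0,\tau]\to M$ carries $r$ to $r'$, then $w(\gm(\tau),s+\tau)\le r'$.

\subsection{The solution semigroup}
\begin{lemma}\label{tri}
Every orbit $T_t\vp$ is bounded or tends uniformly to $+\infty$ or $-\infty$. A bounded orbit is equi-Lipschitz in $x$ for $t\ge1$.
\end{lemma}

\begin{proof}
The function $F(u)=\max_{x,y}h_{y,u}(x,1)$ is increasing and tends to $-\infty$ as $u\to-\infty$. Moreover $\max T_{t+1}\vp\le F(\min T_t\vp)$.

If the orbit is unbounded above, it follows that $\min T_{t_n}\vp\to+\infty$ along some sequence. In particular $T_\tau\vp>\vp$ for some $\tau>0$, so $T_{t_n+k\tau}\vp\ge T_{t_n}\vp$ for all $k\in\mathbb N$. For $t\ge t_n$ we obtain $T_t\vp\ge\min_{0\le r\le\tau}T_r(T_{t_n}\vp)$, and the right side tends uniformly to $+\infty$ with $n$. If the orbit is unbounded below, then $\max T_{t_n+1}\vp\to-\infty$ along some sequence, and the argument is symmetric.

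The last assertion follows from $T_t\vp=\min_yh_{y,T_{t-1}\vp(y)}(\cdot,1)$.
\end{proof}

\subsection{Hamiltonians affine in $u$}
Let $X$ be a smooth vector field on a Riemannian manifold, and let
\begin{equation}\label{aff}
H=\tfrac12|p|^2+p\cdot X+\lambda u,\qquad L=\tfrac12|\dot x-X|^2-\lambda u .
\end{equation}
For a curve $\gm:[0,\tau]\to M$ put
\[
\xi=\dot\gm-X(\gm),\qquad\Lambda(t)=\int_0^t\lambda(\gm)\,ds,\qquad E=\frac12\int_0^\tau e^{\Lambda}|\xi|^2\,dt .
\]
Solving the linear equation for $u$ gives
\begin{equation}\label{form}
T_\tau\vp(q)=\min_{\gm(\tau)=q}e^{-\Lambda(\tau)}\big(\vp(\gm(0))+E\big).
\end{equation}

\begin{lemma}\label{stab}
Let $H$ be as in \eqref{aff}, with $\lambda>0$ somewhere. Suppose that $\mathcal U\subset C(M)$ is open and that all orbits starting in $\mathcal U$ are bounded below. Then these orbits are bounded, and every $\vp\in\mathcal U$ is Lipschitz stable.
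\end{lemma}

\begin{proof}
If $\lambda(q)>0$, the constant curve at $q$ shows that $T_t\vp(q)$ is bounded above. So the orbit is bounded, by Lemma \ref{tri}. Choose $\delta>0$ with $\vp\pm2\delta\in\mathcal U$. By monotonicity, the functions $\psi\mapsto T_t\psi(q)$ are bounded on the ball of radius $2\delta$ about $\vp$, uniformly in $(q,t)$. They are concave by \eqref{form}. Hence they are uniformly Lipschitz on the ball of radius $\delta$.
\end{proof}

\section{Minimizers of zero energy}

\subsection{Changing the duration of a curve}
A curve of zero energy can be slowed down at a cost of second order. For Hamiltonians independent of $u$, this fact underlies the convergence proof of Davini and Siconolfi \cite{DS}. We need its contact version.

\begin{lemma}\label{slow}
Let $z=(\gm,u,p)$ solve \eqref{CH} on $[0,\tau]$. For small $e$ and $\eta$, the curve $s\mapsto\gm(s/(1+\eta))$, of duration $(1+\eta)\tau$, carries $u(0)+e$ to $u(\tau)+R(e,\eta)$, where $R$ is $C^2$ and
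\[
R(0,0)=0,\qquad R_e(0,0)>0,\qquad R_\eta(0,0)=-\tau H(z(\tau)).
\]
\end{lemma}

\begin{proof}
We have $R(e,\eta)=\Delta(\tau)$, where $\Delta(0)=e$ and
\begin{equation}\label{G}
\dot\Delta=G(s,\Delta,\eta):=(1+\eta)L\Big(\gm,u+\Delta,\frac{\dot\gm}{1+\eta}\Big)-L(\gm,u,\dot\gm).
\end{equation}
At $\Delta=\eta=0$ one has $G_\Delta=-H_u(z(s))$ and $G_\eta=-H(z(s))$. Since $\frac d{ds}H=-H_uH$ along $z$, the formulas follow by variation of constants.
\end{proof}

\begin{corollary}\label{zero}
If $\tau$ is a local minimum point of $t\mapsto h_{x_0,u_0}(x,t)$, then every minimizing orbit for $h_{x_0,u_0}(x,\tau)$ lies in $\{H=0\}$.
\end{corollary}

\begin{proof}
We have $R(0,\eta)\ge0$ for small $\eta$, so $H(z(\tau))=0$. The set $\{H=0\}$ is invariant.
\end{proof}

\begin{lemma}\label{loop}
Let $w$ be an action function with $w(y,s)\le r$ for some $s$. If some loop at $y$ carries $r$ to a value less than $r$, then $w(y,t)\le r$ for all large $t$.
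\end{lemma}

\begin{proof}
The set of $t$ with $h_{y,r}(y,t)<r$ is open, non-empty and closed under addition. It therefore contains a half-line.
\end{proof}

\subsection{The dichotomy for action functions}
\begin{proposition}\label{key}
Assume (a) or (b) of Main Result \ref{one}. If $\alpha<\beta$, then
\[
\limsup_{t\to+\infty}h_{x_0,\alpha}(x,t)\le\liminf_{t\to+\infty}h_{x_0,\beta}(x,t),\qquad\forall x_0,x\in M.
\]
\end{proposition}

\begin{proof}
Put $w=h_{x_0,\alpha}$ and $f(t)=h_{x_0,\beta}(x,t)$, and let $b>\liminf f$. We must show that $\limsup w(x,t)\le b$.

We may assume that $f$ exceeds $b$ at arbitrarily large times. Then $h_{x_0,\beta}$ is bounded for $t\ge1$, by Lemma \ref{tri}. We may also assume that $w$ does not tend to $-\infty$. Then $w$ is bounded and equi-Lipschitz for $t\ge2$.

The function $f$ has local minimum points $t_n\to+\infty$ with $f(t_n)<b$. Let $z_n=(\gm_n,u_n,p_n)$ be corresponding minimizing orbits. They lie in $\{H=0\}$ by Corollary \ref{zero}. Since $u_n$ is uniformly bounded on $[1,t_n]$, the sets $z_n([1,t_n])$ lie in a fixed compact set.

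\medskip
\noindent\emph{Case (b).} The limits of sequences $z_n(s_n)$, with $s_n\to\infty$ and $t_n-s_n\to\infty$, form a non-empty compact invariant subset of $\{H=0\}$. Let $z_*$ be an orbit in a minimal subset of it.

Fix $\delta>0$. Choose $n$ and $s\in[2,t_n)$ such that $z_n(s)$ is $\delta$-close to $z_*(0)$, and put $y=\gm_n(s)$. By minimality there is $l$ such that every interval of length $l$ contains a time $\tau$ at which $z_*(\tau)$ is $\delta$-close to $z_*(0)$. Every large $t$ can thus be written as $t=s+(1+\eta)\tau$, with such a $\tau$ and $0\le\eta\le l/\tau$. We apply \eqref{G} to $z_*|_{[0,\tau]}$. Since $H(z_*)=0$, we have $G(\cdot,0,\eta)\le C\eta^2$. Here and below $C$ is independent of $\delta$.

If $H_u\le0$, then $G$ is nondecreasing in $\Delta$, so $\dot\Delta\le C\eta^2$ while $\Delta\le0$. Also $w(y,s)\le u_n(s)-(\beta-\alpha)$. Using the equi-Lipschitz bound at both ends, for small $\delta$ and large $t$ we get
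\[
w(y,t)\le u_n(s)-(\beta-\alpha)+C\delta+Cl^2/\tau\le u_n(s).
\]
Following $\gm_n$ from time $s$ to time $t_n$ gives $\limsup w(x,t)\le b$.

If $H_u\ge0$, then $\dot\Delta\le C\eta^2$ while $\Delta\ge0$. This gives $w(y,t)\le u_n(s)+C\delta$ for large $t$. The rest of $\gm_n$ does not amplify this error, so $\limsup w(x,t)\le b+C\delta$. Now let $\delta\to0$.

\medskip
\noindent\emph{Case (a).} Write $M=\R/\mathbb Z$. The equation $H(x_0,\beta,p)=0$ has at most two roots. After passing to a subsequence, all $z_n$ are therefore restrictions of a single orbit $z=(\gm,u,p)$ on $[0,+\infty)$. We have $\gm(t_n)=x$, $u(t_n)<b$, and $w(\gm(s),s)<u(s)$ for $s>0$. By following $\gm$ up to a time $t_n>s$, we see that it is enough to find $s>0$ with
\begin{equation}\label{wait}
w(\gm(s),t)\le u(s)\quad\text{for all large }t .
\end{equation}

\noindent Step 1: Reduction to a rotating orbit. If $\dot\gm(s)=0$ for some $s>0$, then $L(\gm(s),u(s),0)=-H(z(s))=0$. Constant curves then give \eqref{wait}.

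So we may assume that the lift of $\gm$ is strictly monotone, say increasing. Let $0<s_1<s_2<\cdots$ be the times at which $\gm$ passes through $x$. Put $r_j=u(s_j)$ and $\tau_j=s_{j+1}-s_j$. If $r_{j+1}<r_j$ for some $j$, then Lemma \ref{loop} gives \eqref{wait}. Otherwise $r_j$ is nondecreasing, and its limit $r$ is at most $b$. In this remaining case we show that $\limsup w(x,t)\le r$. Note that
\begin{equation}\label{margin}
w(x,s_1)<r_1\le r .
\end{equation}

\noindent Step 2: The $\tau_j$ are unbounded. Let $\mathcal D$ be the set of durations of nondecreasing curves in $\R$ from $x$ to $x+1$ that carry $r_1$ to a value at most $r$. It contains every $\tau_j$.

We claim that $\mathcal D$ is closed under taking midpoints. Let $\gm_1,\gm_2$ be two such curves, of durations $\tau$ and $\tau+2d$. The function $\gm_2(s+d)-\gm_1(s)$ is nonnegative at $s=0$ and nonpositive at $s=\tau$, so it vanishes at some $s$. Follow up to this common point the curve that arrives with the lower value, and continue along the other. In either case the duration is $\tau+d$, and the final value is at most $r$.

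Hence $\mathcal D$ is dense in $[\tau_1,+\infty)$. By continuity, $w(x,s_1+t)\le h_{x,r_1}(x,t)\le r$ for all $t\ge\tau_1$.

\medskip
\noindent Step 3: The $\tau_j$ are bounded. A subsequence of the segments $z|_{[s_j,s_{j+1}]}$ converges to an orbit segment in $\{H=0\}$, of some duration $\tau>0$. Its projection is a loop at $x$ that carries $r$ to $r$. Let $R$ be given by Lemma \ref{slow}, and put $\mu=R_e(0,0)$. Note that $R_\eta(0,0)=0$.

If $\mu\ne1$, there are arbitrarily small $e$ with $R(e,0)<e$. By \eqref{margin} and Lemma \ref{loop}, $\limsup w(x,t)\le r+e$ for all sufficiently small such $e$.

If $\mu=1$, then $R(e,\eta)\le e+C(e^2+\eta^2)$ near the origin. With $\kappa=1/(4C)$ we obtain, for large $j$,
\[
R(-\kappa/j,\eta)\le-\kappa/(j+1)\qquad\text{whenever }0\le\eta\le\kappa/j .
\]
Choose a large $j_0$ with $w(x,s_1)\le r-\kappa/j_0$. Run through the loop once for each $j=j_0,\dots,N$, slowed down by a factor $1+\eta_j$ with $0\le\eta_j\le\kappa/j$. The final value is less than $r$. The possible total durations fill an interval that starts at $(N-j_0+1)\tau$ and has length $\tau\kappa\sum_{j=j_0}^N1/j$. This length exceeds $\tau$ for large $N$, so these intervals cover a half-line.
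\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Main Result \ref{one}}
Let $\vp<\psi$ and $b>\liminf T_t\psi(x)$. Choose $t_n\to+\infty$ and $x_n\to x_0$ with $h_{x_n,\psi(x_n)}(x,t_n)<b$. Fix $\beta$ with $\vp(x_0)<\beta<\psi(x_0)$. By continuity and strict monotonicity of $h$, we have $h_{x_0,\beta}(\cdot,1)\le h_{x_n,\psi(x_n)}(\cdot,1)$ for large $n$. Applying $T_{t_n-1}$ gives $\liminf h_{x_0,\beta}(x,t)\le b$. Since $T_t\vp\le h_{x_0,\vp(x_0)}(\cdot,t)$, Proposition \ref{key} yields \eqref{dich}.

By Lemma \ref{tri}, $\mathcal N$ is the union of the sets
\[
\mathcal N_{x,r}=\{\vp:\ \liminf T_t\vp(x)<r<\limsup T_t\vp(x)\},
\]
where $x$ ranges over a countable dense subset of $M$ and $r\in\mathbb Q$. By \eqref{dich}, $\mathcal N_{x,r}$ contains no pair $\vp<\psi$. Neither does its closure, since this relation is open. So $\mathcal N_{x,r}$ is nowhere dense and meets each line $\vp+\R$ at most once. \qed

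\subsection{Proof of Main Result \ref{two}}
The change of variables $\theta\mapsto\theta-\Omega t$ reduces the problem to $\Omega=0$. Then $H$ has the form \eqref{aff}, with
\[
X=(\sin x,-\cos x\sin y,0),\qquad\lambda=4\cos x+(1-2\cos x)c,\qquad c=1-\cos y .
\]
We must show that $T_t\vp$ converges, and that no nontrivial translation in $\theta$ preserves the limit.

The function $k(y)=c^2$ satisfies
\begin{equation}\label{k}
X\cdot Dk+\lambda k=ck,\qquad (k')^2\le8ck,\qquad k^2\le2ck .
\end{equation}
Therefore, along any curve that avoids $\{y=0\}$,
\begin{equation}\label{J}
\frac d{dt}(\Lambda+\log k)=c+\xi_y\,k'/k .
\end{equation}
The orbits of $X$ with $0<x,y<\pi$ are given by
\begin{equation}\label{orb}
\tan(x/2)=e^{t-t_1},\qquad\tan(y/2)=I\cosh(t-t_1),\qquad I>0 .
\end{equation}

\noindent Step 1: The open set. Let $g:\T^d\to[0,1]$ be the square of a smooth function, with $g(0)=1$ and support in $\{|\theta|<1\}$. Then $|Dg|^2\le Bg$ for some $B$. Fix $0<\kappa\le\min\{1/100,1/(4+B)\}$ and put $W=-\kappa kg$. By \eqref{k},
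\[
H(\cdot,W,DW)\le\kappa ckg\,\big(\kappa(4+B)-1\big)\le0 .
\]
Hence $T_tW\ge W$. Define
\[
\mathcal U=\{\vp:\ \vp>W,\ \ \vp(0,\pi/2,0)<0\}.
\]
This set is open and non-empty. By Lemma \ref{stab}, its elements are Lipschitz stable and have bounded orbits. Fix $\vp\in\mathcal U$.

\medskip
\noindent Step 2: Upper bounds. If $\sin x\neq0$ and $y\ne0$, the backward $X$-orbit of $(x,y,\theta)$ tends to $(0,\pi,\theta)$, where $\lambda=2$. By \eqref{form} and equicontinuity, $\limsup T_t\vp\le0$ everywhere.

Next take \eqref{orb} with $\theta=0$, $t_1=0$ and $I\cosh s=1$, on the interval $[-s,s]$. As $s\to+\infty$, its endpoints tend to $(0,\pi/2,0)$ and $(\pi,\pi/2,0)$. By \eqref{J}, the integral of $\lambda$ along it equals $\int c\le2\int\tan^2(y/2)\le4$. Hence
\[
\limsup_{t\to+\infty}T_t\vp(\pi,\pi/2,0)\le e^{-4}\vp(0,\pi/2,0)<0 .
\]
So if the limit $v_\vp$ exists, then $v_\vp(\pi,\pi/2,\cdot)$ is negative at $0$ and vanishes for $|\theta|\ge1$. Every nontrivial subgroup of $\T^d$ has an element with $|\theta|\ge1$, so no nontrivial translation preserves $v_\vp$.

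It remains to prove convergence at each point $q$ where $\ell:=\liminf T_t\vp(q)<0$.

\medskip
\noindent Step 3: The shape of long minimizers. Let $\tau\to+\infty$ along a sequence with $T_\tau\vp(q)\to\ell$. Let $\gm=(x,y,\theta)$ be a minimizer in \eqref{form}, and put $\rho=e^\Lambda$ and $k_0=k(y(0))$. Constants below do not depend on $\tau$.

Since the minimum is at most $\ell/2<0$, we have $E<-\vp(\gm(0))<\kappa k_0$ and $\rho(\tau)\le C$. Also $k_0\ge1/C$, because $\vp>0$ near $\{y=0\}$. By \eqref{k},
\[
\frac d{dt}(\rho k)=\rho(ck+k'\xi_y)\ge\tfrac12\rho kc-4\rho|\xi|^2 .
\]
Integrating over $[0,t]$ and over $[t,\tau]$ gives $k_0/2\le\rho k\le C$. Consequently
\begin{equation}\label{apr}
\int_0^\tau c\,dt\le C,\qquad\int_0^\tau\frac{|\xi|^2}{k}\,dt\le4\kappa,\qquad\int_0^\tau|\xi|^2\,dt\le16\kappa .
\end{equation}

Next, $\frac d{dt}\cos x\le-\frac12\sin^2x+\frac12|\xi|^2$. Thus $\int\sin^2x\le C$, and $\cos x$ never increases by more than $1/2$. Let $t_0$ be the first time at which $\cos x\le0$, or $t_0=\tau$ if there is none. Then
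\begin{equation}\label{cos}
\int_0^{t_0}(1-\cos x)\,dt+\int_{t_0}^\tau(1+\cos x)\,dt\le C .
\end{equation}
So $\Lambda(t)=4t_0-4|t-t_0|+O(1)$. Since $\Lambda(\tau)=O(1)$, we get $t_0=\tau/2+O(1)$. Writing $\langle t\rangle=\min\{t,\tau-t\}$, we conclude that
\begin{equation}\label{shape}
\rho\asymp e^{4\langle t\rangle},\qquad|y|\asymp e^{-\langle t\rangle},\qquad\int_0^\tau e^{4\langle t\rangle}|\xi|^2\,dt\le C .
\end{equation}

Let $\Gamma(t)$ be the integral of $|\xi|$ over the interval between $t$ and $t_0$. Integrating $\frac d{dt}\sin x=\cos x\,(\sin x+\xi_x)$ from $t_0$ and using \eqref{cos}, we find
\[
|\sin x(t)|+|\theta(t)-\theta(t_0)|\le Ce^{-|t-t_0|}+C\Gamma(t).
\]
Moreover $e^{2\langle t\rangle}\Gamma(t)\le C\int_0^\tau e^{-2|s-t|}e^{2\langle s\rangle}|\xi(s)|\,ds$. By Young's inequality and \eqref{shape}, $\int e^{4\langle t\rangle}\Gamma^2\le C$.

Fix a large $N$, and then take $\tau$ large. By the last bound there is $S\in[N,2N]$ such that
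\begin{equation}\label{mis}
|x(S)|,\ \ |x(\tau-S)-\pi|,\ \ |\theta(S)-\theta(t_0)|,\ \ |\theta(\tau-S)-\theta(t_0)|\ \le\ Ce^{-2S}N^{-1/2},
\end{equation}
with $C$ independent of $N$.

\medskip
\noindent Step 4: Lengthening a minimizer. By \eqref{shape}, $y$ stays close to $0$ and keeps its sign on $[S,\tau-S]$. By symmetry we may assume that it is positive.

Let $\tau'\ge\tau$. There is an orbit \eqref{orb} on $[S,\tau'-S]$, with $\theta\equiv\theta(t_0)$, whose $y$-coordinates at the two ends are $y(S)$ and $y(\tau-S)$. It has $t_1=\tau'/2+O(1)$, since these two numbers are comparable. Its $x$-coordinates at the ends are within $Ce^{S-\tau'/2}$ of $0$ and $\pi$. Add to its $x$ and $\theta$ components a correction that is affine on the first and last unit intervals and zero in between, so that its endpoints become $\gm(S)$ and $\gm(\tau-S)$. Insert the result in place of $\gm|_{[S,\tau-S]}$. This gives a curve of duration $\tau'$ ending at $q$.

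On both the removed and the inserted piece, $\int c\le Ce^{-2S}$. On the inserted piece, $\xi$ vanishes outside two unit intervals on which $k\asymp e^{-4S}$. So \eqref{mis} gives $\int|\xi|^2/k\le C/N$ there. By \eqref{J}, \eqref{k}, \eqref{apr} and the Cauchy--Schwarz inequality, $\Lambda+\log k$ varies by at most $Ce^{-S}$ on either piece.

Thus the final value of $\Lambda$ changes by $O(e^{-N})$, and $\rho k$ stays bounded on the inserted piece. It follows that $E$ increases by at most $C/N$. By \eqref{form},
\[
T_{\tau'}\vp(q)\le T_\tau\vp(q)+C/N,\qquad\forall\tau'\ge\tau .
\]
Letting $\tau\to+\infty$ and then $N\to+\infty$ gives $\limsup T_t\vp(q)\le\ell$. By equicontinuity the convergence is uniform, and the limit is a fixed point of the semigroup. \qed

\subsection{Proof of Main Result \ref{three}}
We first build a model on $\R^n$, $n\ge2$, with coordinates $(x,y)=(x,y_1,\dots,y_{n-1})$. Fix the following smooth functions of $x$:
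\begin{itemize}
\item an even function $f$ with values in $[0,1]$, which vanishes exactly at $\pm1$ and equals $1$ when $||x|-1|\ge1/2$;
\item a bounded odd function $\zeta$ with $0\le\zeta'\le1$ and $\zeta(x)=x$ on $[-6,6]$.
\end{itemize}
Let $\sigma,\nu\ge0$ be smooth functions of $y_1$, supported in $[0,1/8]$, with $C^2$ norms at most $1/100$. They will be chosen later. Put
\[
m=\int_0^xf+\sigma\zeta,\qquad X=\nabla m=(f+\sigma\zeta',\ \sigma'\zeta,\ 0,\dots,0).
\]
The field $X$ has a Lipschitz constant $K$ independent of $\sigma$. Let $a=2K+3$. Fix a smooth $\lambda_0:\R\to[-a,a]$ that is odd on $[-3/2,3/2]$, nonnegative for $x\le0$, and equal to $a$ outside $(-1/2,2)$. In particular $\lambda_0=-a$ on $[1/2,3/2]$. Put
\[
\lambda=\lambda_0(x)+\nu(y_1),\qquad q_0=(-3,0),\qquad q_*=(3,0).
\]

Call an orbit $o$ of $X$ \emph{crossing} if it runs from $\{x=-3\}$ to $\{x=3\}$. Let $t(o)$ be the duration of this passage, and let $D(o)$ be the integral of $\nu$ over it. The flow is reversible under $x\mapsto-x$, so the integral of $\lambda_0$ over the part $|x|\le3/2$ vanishes. The rest of the passage takes bounded time. Hence the integral of $\lambda$ over the passage is $D(o)+O(1)$.

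\begin{lemma}\label{shadow}
There are $C_0,\ep_0>0$, independent of $\sigma$ and $\nu$, with the following property. Let $\ep\le\ep_0$, and let $\gm:[0,\tau]\to\{x\le4\}$ satisfy $|\gm(0)-q_0|\le\ep$ and $E\le\ep$. Then $\Lambda\ge-C_0$ on $[0,\tau]$, and $\gm$ stays in $[-4,4]\times[-1/4,1/4]^{n-1}$. If moreover $x(\tau)=3$, there is a crossing orbit $o$ with
\[
|\tau-t(o)|<1/2,\qquad\Lambda(\tau)\ge D(o)-C_0 .
\]
\end{lemma}

\begin{proof}
Let $t_0$ be the first time at which $x=0$, or $t_0=\tau$ if there is none. On $[0,t_0]$ we have $\lambda\ge0$, so $\int_0^{t_0}|\xi|^2\le2\ep$.

Let $c_1=\min_{|x|\le3/4}f>0$. If $x$ first reaches $-1/2$ at time $t_1$, then
\[
x(t)\ge-\tfrac12+c_1(t-t_1)-\sqrt{2\ep(t-t_1)}
\]
for $t_1\le t\le t_0$, as long as $x\ge-3/4$. For small $\ep$ this shows that $x$ stays above $-3/4$ and that $t_0-t_1\le C$. Before $t_1$ we have $\lambda\ge a$. Therefore
\begin{equation}\label{up}
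\Lambda(t')-\Lambda(t)\ge a(t'-t)-C,\qquad0\le t\le t'\le t_0 .
\end{equation}

Let $o$ be the orbit of $X$ with $o(t_0)=\gm(t_0)$, and put $\Lambda_o(t)=\int_0^t\lambda(o)$. The Gronwall and Cauchy--Schwarz inequalities give
\begin{equation}\label{gr}
|\gm(t)-o(t)|^2\le2\ep\,\Big|\int_{t_0}^te^{2K|t-s|-\Lambda(s)}\,ds\Big| .
\end{equation}
By \eqref{up}, $|\gm-o|\le C\sqrt\ep\,e^{-at/2}$ on $[0,t_0]$. Hence $|\Lambda-\Lambda_o|\le C\sqrt\ep$ on this interval, and $|o(0)-q_0|\le C\sqrt\ep$.

Suppose that $t_0<\tau$. By reversibility $o$ is crossing, and it reaches $\{x=5\}$ at some time $t_e$. During $[t_0,t_e]$ it spends bounded time outside the strip $1/2\le x\le3/2$, in which $\lambda\le-(a-1)$. Thus
\[
\Lambda_o(t_e)=D(o)+O(1),\qquad\Lambda_o(t)-\Lambda_o(t')\ge(a-1)(t'-t)-C\quad(t_0\le t\le t'\le t_e).
\]
Recall that $a-1=2K+2$. As long as $|\Lambda-\Lambda_o|\le1$, inequality \eqref{gr} therefore gives
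\[
|\gm(t)-o(t)|\le C\sqrt\ep\,e^{-\Lambda_o(t)/2}\le C\sqrt\ep\,e^{-(t_e-t)} .
\]
Integration improves the assumed bound to $|\Lambda-\Lambda_o|\le C\sqrt\ep$. For small $\ep$, both estimates thus hold on all of $[t_0,\min\{\tau,t_e\}]$. Since $x\le4$ along $\gm$, we have $\tau<t_e$.

In all cases $|\gm-o|\le C\sqrt\ep$ on $[0,\tau]$, and the lower bounds on $\Lambda$ follow. Along $o$, the coordinate $x$ is nondecreasing, $y_1$ is constant or stays in $(0,1/8)$, and the other coordinates are constant. This confines $\gm$ to the stated box. Finally, $\dot x\ge1$ along $o$ near $x=\pm3$. So $x(\tau)=3$ implies $|\tau-t(o)|\le C\sqrt\ep$.
\end{proof}

We enlarge $C_0$ so that it also bounds the term $O(1)$ preceding the lemma, and put $P=2C_0+1$.

\medskip
\noindent Step 1: Choice of $\sigma$ and $\nu$. List the finite words of positive integers as $(i_{k,1},\dots,i_{k,l_k})$, $k\ge1$, with each word occurring infinitely often. For each $k$ choose smooth functions with values in $[0,1]$, supported in $(2^{-k-3},2^{-k-2})$, as follows:
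\begin{itemize}
\item $\chi_{k,j}$, $1\le j\le l_k$, have disjoint supports, and $\chi_{k,j}=1$ on a closed interval $J_{k,j}$ with center $y_{k,j}$;
\item $\tilde\chi_{k,j}$ is supported in $J_{k,j}$ and equals $1$ at $y_{k,j}$;
\item $\chi_k$ equals $1$ on the supports of all the $\chi_{k,j}$.
\end{itemize}
The function $\Theta(r)=\int_{-3}^3(f+r)^{-1}dx$ is continuous and decreasing for $r>0$, and tends to $+\infty$ as $r\to0$. Define
\[
\sigma=\sum_{k,j}\sigma_{k,j}\chi_{k,j},\qquad\nu=\sum_k\Big(\nu_k\chi_k-\sum_j(\nu_k-\nu_{k,j})\tilde\chi_{k,j}\Big),
\]
where
\[
\Theta(\sigma_{k,j})=n_k+j,\qquad\nu_{k,j}=\frac{P\,i_{k,j}}{n_k+j}.
\]
For each $k$ we first choose $\nu_k>0$ small, and then a large integer $n_k>n_{k-1}+l_{k-1}$, starting from $n_0=l_0=0$. We require that $\nu_{k,j}\le\nu_k$, that $\nu_kn_k\ge k$, and that the $k$-th blocks of both sums have $C^{k+1}$ norm at most $2^{-k}/100$. Then $\sigma$ and $\nu$ are smooth and satisfy the earlier bounds.

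The coordinate $y_1$ is constant on any orbit that meets $\{\sigma'=0\}$, and orbits in $\{\sigma=0\}$ are not crossing. So a crossing orbit stays over the support of a single $\chi_{k,j}$, and one of the following holds.
\begin{itemize}
\item[(i)] $y_1$ is a constant in $J_{k,j}$. Then $t(o)=n_k+j$ and $D(o)\ge Pi_{k,j}$, with equality if $y_1=y_{k,j}$.
\item[(ii)] $y_1$ never meets $J_{k,j}$. Then $t(o)\ge n_k$ and $D(o)=\nu_kt(o)\ge k$.
\end{itemize}
Among orbits of type (ii), $D(o)\to+\infty$ uniformly as $t(o)\to+\infty$. Indeed, $D(o)\ge k$ handles large $k$, and $D(o)=\nu_kt(o)$ handles the finitely many others.

\medskip
\noindent Step 2: Transfer to $M$. Identify $Q=[-6,6]\times[-1,1]^{n-1}$ with a subset of a chart of $M$, and choose a metric that is Euclidean on $Q$. Extend $m|_Q$ smoothly to $M$. Using a cutoff supported in $Q$, interpolate between $\lambda$ and the constant $1$. This gives a smooth function on $M$, still called $\lambda$, that is unchanged on $[-5,5]\times[-1/2,1/2]^{n-1}$ and satisfies $\{\lambda<0\}\subset Q\cap\{0<x<2\}$.

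Put $V=\frac12|\nabla m|^2+\lambda m$. Subtracting $m$ from the unknown turns $\frac12|p|^2+\lambda u-V$ into \eqref{aff} with $X=\nabla m$. It suffices to treat the latter Hamiltonian. Fix $\ep\le\ep_0$ with $\ep e^{C_0}<1$, and define the non-empty open set
\[
\mathcal U=\{\vp:\ \vp>-\ep,\ \ \vp(q)>0\text{ if }\operatorname{dist}(q,q_0)\ge\ep,\ \ \vp(q_0)<-\ep/2\}.
\]

Let $\vp\in\mathcal U$. A curve with a negative value in \eqref{form} starts within $\ep$ of $q_0$ and has $E<\ep$. Lemma \ref{shadow} applies to it until it first reaches $\{x=4\}$. At that moment $m\ge m_4:=\int_0^4f$, whereas $m<m_4-\frac12$ on $\{\lambda<0\}\cup\{q_*\}$.

Afterwards, as long as $m>m_4-\frac12$, we have $\lambda\ge0$ and hence $\Lambda\ge-C_0$. Also
\[
\frac d{dt}m(\gm)=|\nabla m|^2+\nabla m\cdot\xi\ge-\tfrac14|\xi|^2 .
\]
So $m\ge m_4-\ep e^{C_0}/2>m_4-\frac12$ at all later times. Thus the curve has $\Lambda\ge-C_0$ throughout, and it cannot visit $q_*$ after reaching $\{x=4\}$. In particular $T_t\vp\ge-\ep e^{C_0}$. By Lemma \ref{stab}, the orbit of $\vp$ is bounded and $\vp$ is Lipschitz stable.

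\medskip
\noindent Step 3: Entropy. Consider a curve of duration $n_k+j$ that ends at $q_*$ and has a negative value. Lemma \ref{shadow} gives a crossing orbit with $|t(o)-n_k-j|<1/2$. If it is of type (i), its indices are $(k,j)$, because the integers $n_k+j$ are distinct. This gives the lower bound in
\[
-\ep e^{C_0-Pi_{k,j}}-o(1)\ \le\ T_{n_k+j}\vp(q_*)\ \le\ -\tfrac12\ep e^{-C_0-Pi_{k,j}}+o(1),
\]
where the errors tend to $0$ as $k\to\infty$, uniformly in $j$. The upper bound comes from the crossing orbit with $y=(y_{k,j},0,\dots,0)$, together with equicontinuity, since $y_{k,j}\to0$.

By the choice of $P$, the closed intervals
\[
Y_i=\big[-\ep e^{C_0-Pi},\,-\tfrac12\ep e^{-C_0-Pi}\big],\qquad i\ge1,
\]
are pairwise disjoint. Given a word $(i_1,\dots,i_l)$, let $\psi\in\omega(\vp)$ be a limit point of $T_{n_k}\vp$ along the indices $k$ at which this word occurs. Then $T_j\psi(q_*)\in Y_{i_j}$ for $1\le j\le l$.

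Let $\delta_N>0$ be the least distance between two of the intervals $Y_1,\dots,Y_N$. For every $l$, the compact set $\omega(\vp)$ contains $N^l$ points whose first $l$ iterates under $T_1$ are $\delta_N$-separated. Hence $h_{\rm top}(T_1|_{\omega(\vp)})\ge\log N$ for every $N$.

\medskip
\noindent Step 4: Smallness. If $w$ solves the equation with coefficients $(\lambda,V)$, then $\delta w(x,\delta t)$ solves the equation with coefficients $(\delta\lambda,\delta^2V)$. Take $\delta$ to be the reciprocal of a large integer, and replace $\mathcal U$ by $\delta\,\mathcal U$. Boundedness and Lipschitz stability are preserved. The entropy is multiplied by $\delta$, so it remains infinite. \qed

\end{document}
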